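\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Orderings of undifferenced values recover the transfer entropy rate for recurrent processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textit{symbolic transfer entropy} quantifies information flow between time series through the orderings of their values. Haruna and Nakajima proved that its rate coincides with the \textit{transfer entropy rate} for stationary finite-alphabet ergodic Markov and hidden Markov processes. In applications, however, it is also computed from non-stationary series with stochastic trends, without differencing. In this paper, we prove the equality for processes with stationary increments whose components are recurrent, which for ergodic integrable increments means that the drift is zero. The increments need a logarithmic moment, and those of the response must either be integer-valued or have a finite differential entropy rate given the driver. No Markov, mixing or ergodicity assumption is made. For Gaussian unit-root processes, the common value is half the Granger causality of the increments. We also show that, for correlated Gaussian random walks, any nonzero drift of the response produces a spurious flow that survives in the limit of long orderings.
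\end{abstract}

\section{\label{sec1}Introduction}
Deciding from recorded signals which part of a complex system drives another is a basic problem in physiology, physics and economics. The \textit{transfer entropy} of Schreiber \cite{Schreiber2000} addresses it by measuring how much the past of one signal adds to the prediction of another. Its limit for long histories is the \textit{transfer entropy rate} \cite{Amblard2011}.

The method of permutation of Bandt and Pompe \cite{Bandt2002} keeps only the ordering of the values in a window. For stationary finite-alphabet processes, this does not change the entropy rate \cite{Amigo2005,Amigo2012,Haruna2011}. The transfer entropy has two analogues of this kind, the \textit{symbolic transfer entropy} \cite{Staniek2008} and the \textit{transfer entropy on rank vectors} \cite{Kugiumtzis2012}. Haruna and Nakajima \cite{Haruna2013a} proved that the rate of the latter equals the transfer entropy rate for bivariate finite-alphabet stationary ergodic Markov processes. They then extended the equality, for both analogues, to finite hidden Markov models with an ergodic internal process \cite{Haruna2013b}. To our knowledge, this is the most general published result.

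A main reason for using orderings lies outside this setting. The distribution of the ordering in a window is invariant under time shifts as soon as the \textit{increments} are stationary \cite{Bandt2007}. Rank-based transfer entropies have therefore been recommended, on the basis of simulations, for integrated and cointegrated series without prior differencing \cite{Kugiumtzis2013,Papana2016,Papana2023}. We know of no theorem identifying what they measure there. In this paper, we show that they converge to the transfer entropy rate of the increments when the components are recurrent, both for integer-valued increments and for real-valued increments of finite entropy rate. The equalities of \cite{Haruna2013a,Haruna2013b} for the one-step transfer entropy rate are special cases. We also show that the equality can fail in either direction in the presence of drift.

The earlier proofs use the duality between values and orderings \cite{Haruna2011}: a long word is determined by its ordering outside a set of exponentially small probability. This is not available here. The alphabet is infinite, the values have no stationary distribution, and recurrence may be arbitrarily slow. For real values, both conditional entropies that make up the symbolic quantity diverge. We obtain the lower bound by comparing entropy rates, without reconstructing the values. For the upper bound, we show that the fine position of the next value cannot be predicted from the orderings. This step uses counting arguments in the spirit of Kac's lemma \cite{Kac1947}, and an urn version of the forward--backward martingale decomposition of Lyons and Zheng \cite{Lyons1988}.

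Section \ref{sec2} sets up the two rates and collects two facts on recurrence and counting. Section \ref{sec3} states and proves the equality. Section \ref{sec4} relates it to Granger causality and examines its assumptions. Section \ref{sec5} contains concluding remarks.

\section{\label{sec2}Definitions and Preliminaries}
Let $\bX=\{X_i\}_{i\in\mathbb{Z}}$ and $\bY=\{Y_i\}_{i\in\mathbb{Z}}$ be real-valued processes with increments $\xi_i\equiv X_i-X_{i-1}$ and $\eta_i\equiv Y_i-Y_{i-1}$. Throughout, we assume that $\{(\xi_i,\eta_i)\}$ is stationary and that
\begin{equation}
\E\log(1+|\xi_0|+|\eta_0|)<\infty .
\label{eq1}
\end{equation}
In Sections \ref{sec2} and \ref{sec3}, $\bY$ may also have finitely many components. Its ranks, its recurrence and the grids introduced below are then taken componentwise. We write $X_a^b\equiv(X_a,\dots,X_b)$, $\xi_{<0}\equiv(\xi_i)_{i<0}$, and $\eta$ for the whole sequence $(\eta_i)_{i\in\mathbb{Z}}$. Logarithms are natural, $\log^+\equiv\max(\log,0)$, and $C$ denotes constants that may change from line to line.

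The symbols $H$, $I$ and $D$ stand for Shannon entropy, mutual information and relative entropy. With $g(x)\equiv\frac12(1+|x|)^{-2}$, the conditional differential entropy of $\xi_0$ given a random element $V$ is
\begin{equation}
h(\xi_0|V)\equiv-\E\log g(\xi_0)-D(P_{\xi_0,V}\,\|\,g\otimes P_V)\in[-\infty,\infty).
\label{eq2}
\end{equation}
We use freely the chain rules, Pinsker's inequality, and the continuity of information quantities along increasing $\sigma$-algebras \cite{Gray2011}. A function $\ell$ with $\sum_j e^{-\ell(j)}\le1$ is called a \textit{length function}. The entropy of a discrete variable is at most the expectation of any length function evaluated at it, and the same holds conditionally.

The \textit{transfer entropy rate} from $\bY$ to $\bX$ is
\begin{equation*}
t(\bX|\bY)\equiv I(\xi_0;\eta_{<0}\,|\,\xi_{<0}).
\end{equation*}
If the processes are started from $X_0=Y_0=0$, this is the limit of $I(X_{L+1};Y_1^L|X_1^L)$ whenever $I(\xi_0;\xi_{<0})<\infty$. The latter holds under the assumptions of Theorem \ref{thm1} below.

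The \textit{rank variables} of $\bX$ are $R_i\equiv\#\{1\le j\le i: X_j\le X_i\}$, and $S_i$ are those of $\bY$. We put
\begin{equation*}
T_L\equiv I(R_{L+1};S_1^L\,|\,R_1^L),\qquad t^*(\bX|\bY)\equiv\lim_{L\to\infty}T_L ,
\end{equation*}
and call the limit, if it exists, the \textit{symbolic transfer entropy rate}. The quantity $T_L$ is the transfer entropy on rank vectors \cite{Kugiumtzis2012}. Replacing $R_{L+1}$ by the ordering of $X_2^{L+1}$ gives the quantity of \cite{Staniek2008}, which we denote by $T_L'$. Both are computed from the values, not from the increments.

It is convenient to move the present to time $0$. Write $s\prec u$ if $X_s<X_u$, or if $X_s=X_u$ and $s<u$. Let $W_L\equiv\{-L,\dots,-1\}$, and let $\cF_L$ be the $\sigma$-algebra generated by the order $\prec$ on $W_L$. Define $\cG_L$ in the same way for $\bY$, and let $\cF_\infty$ and $\cG_\infty$ be the limits as $L\to\infty$. Put
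\begin{equation*}
J_L\equiv\#\{s\in W_L: X_s\le X_0\}.
\end{equation*}
Then $\cF_L$ and $J_L$ together determine the set $\{s\in W_L:X_s\le X_0\}$, and hence $J_k$ for every $k\le L$. By stationarity of the increments, for $k<L$,
\begin{equation}
I(J_k;\cG_L|\cF_L)\le T_L'=I(J_{L-1};\cG_L|\cF_L)\le T_L=I(J_L;\cG_L|\cF_L).
\label{eq3}
\end{equation}

We call $\bX$ \textit{recurrent} if $\liminf_{n\to\infty}|X_n-X_0|=0$ almost surely. Every stationary process is recurrent, by Poincar\'e's recurrence theorem. If the increments are ergodic and integrable, then $\bX$ is recurrent if and only if $\E\xi_0=0$ \cite{Atkinson1976}. We need recurrence from each side separately.

\begin{lemma}
If $\bX$ is recurrent, then almost surely
\begin{equation*}
\sup\{X_s:s<0,\ X_s\le X_0\}=X_0=\inf\{X_s:s<0,\ X_s\ge X_0\}.
\end{equation*}
\label{lem1}
\end{lemma}

\textit{Proof. }
Let $(\Omega,\mathrm{Pr})$ be the space of increment sequences, with the shift $\sigma$. The map $(\omega,x)\mapsto(\sigma\omega,x+\xi_1(\omega))$ is invertible and preserves the product of $\mathrm{Pr}$ and Lebesgue measure. Fix $r>0$. By recurrence, almost every point of $\Omega\times(0,r)$ returns to this set. The first return map is injective and piecewise measure-preserving, so it is a measure-preserving transformation of this finite measure space.

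Suppose that the event $B$ that no $s<0$ has $X_0-r<X_s\le X_0$ has positive probability. By Poincar\'e's theorem, the first return map to $B\times(0,r)$ is defined almost everywhere, and it preserves the measure. At a return time $n$ we have $|X_n-X_0|<r$ and $\sigma^n\omega\in B$, which forces $X_n<X_0$. Thus the map strictly decreases $x$ while preserving its integral, a contradiction. This proves the first equality. The second follows by considering $-\bX$.
\hfill $\Box$\\

Next we introduce a randomly shifted grid. Given $\epsilon>0$, let $\theta$ be uniform on $[0,1)$ and independent of $(\bX,\bY)$. Write
\begin{equation*}
\theta+(X_i-X_{-1})/\epsilon=c_i+U_i,\qquad c_i\in\mathbb{Z},\quad U_i\in[0,1),\qquad q_i\equiv c_i-c_{i-1}.
\end{equation*}
We call $c_i$ the \textit{cell} of time $i$. Given the increments, each $U_i$ is uniform and determines all the others. Hence $\{(\xi_i,\eta_i,q_i,U_i)\}$ is stationary. We have $|\epsilon q_i-\xi_i|<\epsilon$, so $H(q_0)<\infty$ by (\ref{eq1}). Since $c_{-1}=0$, the cells of all negative times are determined by $q_{<0}$, which is a function of $(\xi_{<0},\theta)$. If $\bX$ is recurrent, then Lemma \ref{lem1} and $U_0>0$ give, almost surely,
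\begin{equation}
q_0=c_0=\max\{c_s:s<0,\ X_s\le X_0\}.
\label{eq4}
\end{equation}

For a given $L$, let $A\equiv\{s\in W_L:c_s=c_0\}$ and $N\equiv|A|+1$. In the absence of ties, the points $U_s$, $s\in A$, cut $[0,1)$ into $N$ \textit{gaps}, numbered $0,\dots,N-1$. Let $K$ be the number of the gap containing $U_0$, and let $d$ be the distance from $U_0$ to the nearer end of this gap. For an integer $m\ge0$, let $M_m$ be the number of $s\in\{-L,\dots,0\}$ with $|c_s-c_0|\le m$.

\begin{lemma}
For all $L\ge1$ and $\lambda>0$,
\begin{equation*}
\mathrm{(i)}\ \ \mathrm{Pr}(M_m>\lambda N)\le\frac{2(2m+1)}{\lambda},\qquad
\mathrm{(ii)}\ \ \mathrm{Pr}(Nd>\lambda)\le\frac{2}{\lambda}.
\end{equation*}
\label{lem2}
\end{lemma}

\textit{Proof. }
Call a time $i\in[0,L)$ \textit{bad} if the event in question occurs when the origin is moved to $i$. The expected number of bad times is $L$ times the probability to be bounded. The window of a bad time lies in $[-L,L)$ and contains all earlier bad times. Let $n_c$ be the number of times in $[-L,L)$ with cell $c$, so that $\sum_c n_c=2L$.

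In (i), the number of bad times in cell $c$ is at most the value of $N$ at the last of them. This is at most $\lambda^{-1}\sum_{|c'-c|\le m}n_{c'}$. In (ii), the points $U_i$ of the bad times in cell $c$ are more than $\lambda/n_c$ away from each other and from $0$. So there are at most $n_c/\lambda$ of them. Summing over $c$ proves both bounds.
\hfill $\Box$\\

\section{\label{sec3}Main Result}
The aim of this section is to establish the following theorem.

\begin{theorem}
Let $(\bX,\bY)$ have stationary increments satisfying (\ref{eq1}), and let each of $\bX$ and $\bY$ be recurrent. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\xi_0$ is integer-valued;
\item[(b)] $h(\xi_0\,|\,\xi_{<0},\eta)>-\infty$.
\end{itemize}
Then $t^*(\bX|\bY)$ exists, and
\begin{equation}
t^*(\bX|\bY)=\lim_{L\to\infty}T_L'=t(\bX|\bY).
\label{eq5}
\end{equation}
\label{thm1}
\end{theorem}

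The pair $(\bX,\bY)$ need not be recurrent as a process in the plane. We prepare the proof with six lemmas. Lemma \ref{lem3} gives the lower bound, Lemma \ref{lem4} gives the upper bound in case (a), and Lemmas \ref{lem5}--\ref{lem8} give it in case (b).

The ordering of the infinite past need not determine the past increments. The first lemma says that what it misses is of no use for predicting the next rank.

\begin{lemma}
If $\bX$ is recurrent, then $H(J_k|\cF_\infty)=H(J_k|\xi_{<0})$ for every $k$. If $\bY$ is also recurrent, then $H(J_k|\cF_\infty,\cG_\infty)=H(J_k|\xi_{<0},\eta_{<0})$.
\label{lem3}
\end{lemma}

\textit{Proof. }
The first claim is the second with $\bY\equiv0$. Put $\mathcal{O}\equiv\cF_\infty\vee\cG_\infty$. Take independently shifted grids of mesh $\epsilon$ for $\bX$ and $\bY$, and let $Q_i$ be the vector of their cell increments at time $i$. For $n\ge k$, let
\begin{equation*}
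O_i\equiv\bigl(\one\{X_{i-j}\le X_i\},\ \one\{Y_{i-j}\le Y_i\}\bigr)_{1\le j\le n}.
\end{equation*}
The process $\{(O_i,Q_i)\}$ is stationary and has finite entropy. Its entropy rate is at least that of $\{O_i\}$, that is,
\begin{equation*}
H(O_0|O_{<0})\le H(O_0|O_{<0},Q_{<0})+H(Q_0|O_{\le0},Q_{<0}).
\end{equation*}
Since $J_k$ is a function of $O_0$, it follows that
\begin{equation*}
H(J_k|O_{<0})-H(J_k|O_{<0},Q_{<0})\le I(O_0;Q_{<0}|O_{<0})\le H(Q_0|O_{\le0},Q_{<0}).
\end{equation*}
Let $n\to\infty$. Then $\sigma(O_{<0})$ increases to $\mathcal{O}$, and the right-hand side tends to $0$ by (\ref{eq4}) and its analogue for $\bY$. Hence $J_k$ and $Q_{<0}$ are conditionally independent given $\mathcal{O}$. In particular, for every bounded continuous function $\psi$ of finitely many coordinates,
\begin{equation*}
\E\bigl[\one\{J_k=j\}\,\psi(\epsilon Q_{<0})\bigr]=\E\bigl[\mathrm{Pr}(J_k=j|\mathcal{O})\,\psi(\epsilon Q_{<0})\bigr].
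\end{equation*}
Letting $\epsilon\to0$ replaces $\epsilon Q_{<0}$ by $(\xi_{<0},\eta_{<0})$. Since $\mathcal{O}\subseteq\sigma(\xi_{<0},\eta_{<0})$, we obtain $\mathrm{Pr}(J_k=j|\xi_{<0},\eta_{<0})=\mathrm{Pr}(J_k=j|\mathcal{O})$.
\hfill $\Box$\\

For integer values, we use the decomposition of a permutation into maximal ascending subsequences, as in \cite{Haruna2011}. A counting argument takes the place of the exponential estimate of \cite{Haruna2013a}.

\begin{lemma}
If $\bX$ is recurrent and (a) holds, then
\begin{equation*}
\lim_{k\to\infty}\ \sup_{L\ge k}H(J_L|\cF_L,J_k)=0 .
\end{equation*}
\label{lem4}
\end{lemma}

\textit{Proof. }
Let $B_k$ be the event that $X_s\ne X_0$ for all $s\in W_k$. By Lemma \ref{lem1}, $\mathrm{Pr}(B_k)\to0$. Outside $B_k$, the immediate $\prec$-predecessor of $0$ is the last $s<0$ with $X_s=X_0$, both in $W_k$ and in $W_L$. So $J_L$ is then determined by $\cF_L$ and $J_k$.

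On $B_k$, we describe $J_L$ directly. List the times in $W_L$ in the order $\prec$, and cut the list into maximal ascending subsequences, which we call \textit{runs}. Time $0$ is inserted just after its immediate predecessor, or at the start of the first run if it has none. This cuts one run into a left and a right piece, possibly empty. Let $\mu$ be the size of the smaller piece. Let $\kappa$ be the index of this run minus the index of the run containing $-1$. Given $\cF_L$, the value of $J_L$ is determined by $\kappa$, $\mu$ and one bit. From the end of a run to the start of the next, $X$ increases by at least $1$. Hence $|\kappa|\le|\xi_0|$.

We claim that $\mathrm{Pr}(\mu\ge n)\le2/n$ for all $n\ge1$. For each $i\in[0,L)$ at which $\mu\ge n$, let $V_i\subseteq[-L,L)$ consist of the first $n$ elements of the right piece. Suppose that $v\in V_i\cap V_{i'}$ with $i<i'$. In the window of $i'$, the $n$ immediate $\prec$-predecessors of $v$ belong to its run, so they are earlier in time than $v$. That window also contains $i$, with $i\prec v$ and $i>v$. Therefore these $n$ times lie strictly between $i$ and $v$ in the order $\prec$. They belong to the window of $i$, since they lie in $[i'-L,v)$. But $v\in V_i$ allows at most $n-1$ such times. Thus the sets $V_i$ are disjoint, and there are at most $2L/n$ of them. The claim follows by stationarity.

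For a suitable absolute constant $C$, the function $\ell\equiv C+2\log(1+|\kappa|)+2\log(1+\mu)$ is a length function. It is uniformly integrable in $L$, by (\ref{eq1}) and the claim. Hence
\begin{equation*}
H(J_L|\cF_L,J_k)\le H(\one_{B_k})+\E[\ell\,\one_{B_k}],
\end{equation*}
and the right-hand side tends to $0$ uniformly in $L$.
\hfill $\Box$\\

In the next four lemmas we assume (b). Then $X_0$ has a conditional density given the past, so ties have probability zero. Put
\begin{equation*}
\delta_\epsilon\equiv H(q_0|q_{<0},\eta)+\log\epsilon-h(\xi_0|\xi_{<0},\eta).
\end{equation*}
This number bounds how far the positions within the cells are from being independent and uniform.

\begin{lemma}
For every $n\ge1$ we have $0\le-h(U_1^n\,|\,q_{\le n},U_{\le0},\eta)\le n\delta_\epsilon$. Moreover, $\delta_\epsilon\to0$ as $\epsilon\to0$.
\label{lem5}
\end{lemma}

\textit{Proof. }
Let $\mathcal{D}\equiv\sigma(q_{\le0},U_{\le0},\eta)=\sigma(\xi_{\le0},U_0,\eta)$. Given $\mathcal{D}$, the map $\xi_1^n\mapsto(q_i+U_i)_{1\le i\le n}$ is affine with determinant $\epsilon^{-n}$. Since $U_0$ is independent of the increments,
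\begin{equation*}
n\,h(\xi_0|\xi_{<0},\eta)=h(\xi_1^n|\mathcal{D})=n\log\epsilon+H(q_1^n|\mathcal{D})+h(U_1^n|q_1^n,\mathcal{D}).
\end{equation*}
The last term is at most $0$, and $H(q_1^n|\mathcal{D})\le nH(q_0|q_{<0},\eta)$. This gives the first assertion, and also $\delta_\epsilon\ge0$.

Let $\xi^\epsilon\equiv\epsilon(q_0+\theta')$, where $\theta'$ is an independent uniform variable on $[0,1)$. Then $H(q_0|q_{<0},\eta)+\log\epsilon=h(\xi^\epsilon|\epsilon q_{<0},\eta)$. As $\epsilon\to0$, the sequence $(\xi^\epsilon,\epsilon q_{<0},\eta)$ converges coordinatewise to $(\xi_0,\xi_{<0},\eta)$. Relative entropy is jointly lower semicontinuous under weak convergence \cite{Posner1975}, and $\log g$ is Lipschitz. Hence (\ref{eq2}) gives $\limsup_{\epsilon\to0}h(\xi^\epsilon|\epsilon q_{<0},\eta)\le h(\xi_0|\xi_{<0},\eta)$.
\hfill $\Box$\\

Let $\mathcal{A}\equiv\sigma(q_{\le0},U_{<0},\eta)$. The set $A$ and the gaps are $\mathcal{A}$-measurable, and $\cF_L\subseteq\mathcal{A}$. The following lemma supplies the uniform integrability that we need.

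\begin{lemma}
Let $p$ be an $\mathcal{A}$-measurable probability vector on $\{0,\dots,N-1\}$. Then
\begin{equation*}
\log\bigl(Np(K)\bigr)\le\Lambda+\Gamma ,
\end{equation*}
where $\Lambda,\Gamma\ge0$, $\E\Lambda\le3(\delta_\epsilon+\sqrt{\delta_\epsilon})$, and $\E\Gamma^2$ is bounded by an absolute constant.
\label{lem6}
\end{lemma}

\textit{Proof. }
Let $f$ be the conditional density of $U_0$ given $\mathcal{A}$. By Lemma \ref{lem5} with $n=1$, we have $\E\log f(U_0)\le\delta_\epsilon$. By Pinsker's inequality,
\begin{equation*}
\E\log^+\frac1{f(U_0)}\le\E\int_0^1\max(1-f,0)\le\sqrt{\delta_\epsilon}.
\end{equation*}
Hence $\Lambda\equiv3\log^+f(U_0)$ has the stated mean bound.

For $x\in[0,1)$, let $K(x)$ and $v(x)$ be the number and the length of the gap containing $x$. Let $d(x)$ be the distance from $x$ to its nearer end. The integral of $d(x)^{-1/2}$ over a gap of length $v$ is $\sqrt{8v}$. Therefore
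\begin{equation*}
r_1(x)\equiv\frac{p(K(x))}{v(x)},\qquad r_2(x)\equiv\sqrt{\frac{v(x)}{8d(x)}}
\end{equation*}
are $\mathcal{A}$-measurable probability densities on $[0,1)$. Evaluating all functions at $U_0$, we have $Np(K)=8\,r_1r_2^2\,Nd$. So the inequality holds with
\begin{equation*}
\Gamma\equiv\log8+\log^+(r_1/f)+2\log^+(r_2/f)+\log^+(Nd).
\end{equation*}
Since $\E[r_j/f]\le1$, we have $\mathrm{Pr}(r_j/f>\lambda)\le1/\lambda$ for $j=1,2$. Together with Lemma \ref{lem2} (ii), this shows that $\Gamma$ has an exponential tail with absolute constants.
\hfill $\Box$\\

We come to the central estimate. For a window that grows from a fixed starting time, Lemma \ref{lem5} and the chain rule show that $K$ is nearly uniform on average over the window lengths. We need this for every single $L$. To get it, we compare the sliding window with two growing windows, one running forward in time and the other backward.

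\begin{lemma}
There is an absolute constant $C$ such that, if $\delta_\epsilon\le1$, then for every $L\ge1$
\begin{equation*}
H(K\,|\,\cF_L,q_{\le0},\eta)\ge\E\log N-C\delta_\epsilon^{1/12}.
\end{equation*}
\label{lem7}
\end{lemma}

\textit{Proof. }
Write $\delta$ for $\delta_\epsilon$. Let $p$ be the conditional law of $K$ given $(\cF_L,q_{\le0},\eta)$, and put
\begin{equation*}
\Theta\equiv\{j:p(j)>1/N\},\qquad \tau\equiv\E\bigl[\one\{K\in\Theta\}-|\Theta|/N\bigr].
\end{equation*}
Thus $\tau$ is the mean total variation distance between $p$ and the uniform law. We first prove
\begin{equation}
\tau\le6\,\delta^{1/4}.
\label{eq6}
\end{equation}

Let $\cC\equiv\sigma(q_{\le2L},\eta)$, and write $\E_\cC$ for conditional expectation given $\cC$. For $u\in[1,2L]$, let $K_u$ be the number of $s\in[1,u)$ with $c_s=c_u$ and $U_s<U_u$. Given $\cC$, the sequence $K_1^u$ is equivalent to the ordering of $X_1^u$. If $U_1^{2L}$ were independent and uniform, then the $K_u$ would be independent and uniform on their ranges. Consider the total variation distance between the uniform law and the law of $K_u$ given $(\cC,K_1^{u-1})$, and let $\alpha_u$ be its conditional expectation given $\cC$. By the chain rule and Lemma \ref{lem5}, the corresponding mean relative entropies sum to at most $-h(U_1^{2L}|\cC)\le2L\delta$. Define $\beta_u$ in the same way with time reversed, starting from $2L$. The inequalities of Pinsker and Cauchy--Schwarz give
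\begin{equation}
\E\sum_{u=1}^{2L}\alpha_u\le2L\sqrt\delta,\qquad \E\sum_{u=1}^{2L}\beta_u\le2L\sqrt\delta .
\label{eq7}
\end{equation}

Fix $i\in(L,2L]$, and move the origin to $i$ in the definitions of $A$, $N$ and $\Theta$. Let $Z$ be the set of times in $[1,2L]$ with the same cell as $i$. It is the disjoint union of
\begin{equation*}
Z^-\equiv Z\cap[1,i-L),\qquad A=Z\cap[i-L,i),\qquad Z^+\equiv Z\cap[i,2L].
\end{equation*}
Let $G\subseteq[0,1)$ be the union of the gaps with numbers in $\Theta$. For $u\in Z^-\cup Z^+$ and $E\subseteq Z^-\cup Z^+$, put
\begin{equation*}
z_u\equiv\one\{U_u\in G\}-\frac{|\Theta|}{N},\qquad \bar z(E)\equiv\frac1{N+|E|}\sum_{u\in E}z_u .
\end{equation*}
By stationarity, $\E z_i=\tau$. The points indexed by $A\cup E$ cut $[0,1)$ into $N+|E|$ intervals. The proportion of these intervals that lie in $G$ is $|\Theta|/N+\bar z(E)$.

Start from $E=Z^-$, and add the elements of $Z^+$ in increasing order. Just before $u$ is added, we have $A\cup E=Z\cap[1,u)$. Which of the intervals lie in $G$ is then determined by $\cC$ and the ordering of $X_1^{u-1}$. Hence $|\E_\cC[z_u-\bar z(E)]|\le\alpha_u$. Moreover,
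\begin{equation*}
\bar z(E\cup\{u\})-\bar z(E)=\frac{z_u-\bar z(E)}{N+|E|+1}.
\end{equation*}
The same argument applies with $\beta_u$ if we start from $E=Z^+$ and add the elements of $Z^-$ in decreasing order. Write $n^\pm\equiv N+|Z^\pm|$, $\bar z^\pm\equiv\bar z(Z^\pm)$ and $\bar z\equiv\bar z(Z^-\cup Z^+)$. We obtain
\begin{gather*}
|\E_\cC[z_i-\bar z^-]|\le\alpha_i,\\
n^-\,|\E_\cC[\bar z-\bar z^-]|\le\sum_{u\in Z^+}\alpha_u,\qquad
n^+\,|\E_\cC[\bar z-\bar z^+]|\le\sum_{u\in Z^-}\beta_u .
\end{gather*}
By definition, $(n^-+n^+-N)\bar z=n^-\bar z^-+n^+\bar z^+$. This can be rearranged as
\begin{equation*}
N\bar z^-=(n^--N)(\bar z-\bar z^-)+n^+(\bar z-\bar z^+).
\end{equation*}
Put $w(Z)\equiv\sum_{u\in Z}(\alpha_u+\beta_u)$. Since $N$ and $n^\pm$ are $\cC$-measurable and $|z_i|\le1$, we conclude that
\begin{equation*}
|\E_\cC z_i|\le\alpha_i+\min\{1,w(Z)/N\}\le\alpha_i+\sqrt{w(Z)/N}.
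\end{equation*}

Now sum over $i\in(L,2L]$. At the $j$-th of these times in a given cell, we have $N\ge j$. So a cell containing $n$ of them contributes at most $2\sqrt{n\,w(Z)}$ to the sum of the square roots. By the Cauchy--Schwarz inequality and (\ref{eq7}),
\begin{equation*}
L\tau\le2L\sqrt\delta+2\Bigl(L\,\E\sum_{u=1}^{2L}(\alpha_u+\beta_u)\Bigr)^{1/2}\le2L\sqrt\delta+4L\delta^{1/4}.
\end{equation*}
This proves (\ref{eq6}).

Finally, return the origin to $0$ and put $\varphi\equiv\log(Np(K))$. We have to bound $\E\varphi$. Since $\tau=\E\max(1-e^{-\varphi},0)$, we have $\mathrm{Pr}(\varphi>x)\le2\tau/x$ for $0<x\le1$. By Lemma \ref{lem6},
\begin{equation*}
\E\varphi\le x+\E\Lambda+\E\bigl[\Gamma\,\one\{\varphi>x\}\bigr]\le x+6\sqrt\delta+C\sqrt{\tau/x}.
\end{equation*}
Taking $x=\delta^{1/12}$, or $x\to0$ if $\delta=0$, completes the proof.
\hfill $\Box$\\

The last lemma is the matching upper bound. It contains the same term $\E\log N$, which diverges with $L$ and will cancel.

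\begin{lemma}
If $\bX$ is recurrent, then for every $\epsilon>0$
\begin{equation*}
\limsup_{L\to\infty}\bigl(H(J_L|\cF_L)-\E\log N\bigr)\le H(q_0|\xi_{<0},\theta).
\end{equation*}
\label{lem8}
\end{lemma}

\textit{Proof. }
We first construct an $\cF_L$-measurable length function $\ell$ for $J_L$ such that the positive part of $\ell(J_L)-\log N$ is uniformly integrable in $L\ge2$. Let $j_1$ and $j_2$ be the ranks of $X_{-1}$ and $X_{-2}$ within $W_L$. Put $\rho\equiv|j_1-j_2|\ge1$ and $\Delta\equiv|J_L-j_1|$, and define
\begin{equation*}
\ell(J_L)\equiv\log5+\log\max(\Delta,\rho)+2\log\bigl(1+\log^+(\Delta/\rho)\bigr).
\end{equation*}
This is a length function, because
\begin{equation*}
\frac{2\rho+1}{\rho}+2\int_\rho^\infty\frac{dx}{x(1+\log(x/\rho))^2}\le5 .
\end{equation*}
It satisfies
\begin{equation}
\ell(J_L)-\log N\le\log5+3\log^+\frac{\max(\Delta,\rho)}{N}+2\log\Bigl(1+\log^+\frac N\rho\Bigr).
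\label{eq8}
\end{equation}
If $|q_0|+|q_{-1}|\le m$, then $\max(\Delta,\rho)\le M_m$. Lemma \ref{lem2} (i) with $m=\lfloor\sqrt\lambda\rfloor$ gives, for $\lambda\ge1$,
\begin{equation*}
\mathrm{Pr}\bigl(\max(\Delta,\rho)>\lambda N\bigr)\le\mathrm{Pr}\bigl(|q_0|+|q_{-1}|>\sqrt\lambda\bigr)+6/\sqrt\lambda .
\end{equation*}
By (\ref{eq1}), the second term on the right-hand side of (\ref{eq8}) is therefore uniformly integrable.

For the third term, let $N'$, $K'$ and $M_m'$ be the quantities $N$, $K$ and $M_m$ for the origin $-1$ and the window length $L-1$. If $|q_0|\le m$, then $N\le2M_m'$. As above, we get
\begin{equation*}
\mathrm{Pr}(N>2\lambda N')\le\mathrm{Pr}(|q_0|>\sqrt\lambda)+6/\sqrt\lambda .
\end{equation*}
Given the $\sigma$-algebra $\mathcal{A}$ for the origin $-1$, each value of $\rho$ arises from at most two values of $K'$. So the event $N'>\lambda\rho$ confines $K'$ to a known set of at most $2N'/\lambda$ values. Apply Lemma \ref{lem6} with $p$ uniform on this set, and arbitrary if the set is empty. On that event $N'p(K')\ge\lambda/2$, so Markov's inequality gives $\mathrm{Pr}(N'>\lambda\rho)\le C/\log(\lambda/2)$ for $\lambda>2$. Combining the two bounds and using (\ref{eq1}), we obtain
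\begin{equation*}
\mathrm{Pr}(N>2\lambda^2\rho)\le C/\log\lambda\qquad(\lambda\ge4),
\end{equation*}
with $C$ independent of $L$. Hence the third term in (\ref{eq8}) has an exponential tail, uniformly in $L$. This proves the uniform integrability.

Now let $B_k$ be the event that there are no $s,u\in W_k$ with $c_s=c_u=c_0$ and $X_s<X_0<X_u$. By Lemma \ref{lem1}, $\mathrm{Pr}(B_k)\to0$. For $L\ge k$, let $n_k$ be the number of values of $J_L$ compatible with $\cF_L$ and $J_k$. Then
\begin{equation}
H(J_L|\cF_L)\le H(J_k|\cF_L)+H(\one_{B_k})+\E[\one_{B_k^c}\log n_k]+\E[\one_{B_k}\ell(J_L)].
\label{eq9}
\end{equation}
Let $\mathcal{B}\equiv\sigma(\xi_{<0},\theta,q_0)$, and let $p_k$ be the conditional probability, given $\mathcal{B}$, of the realized value of $J_k$. Given $\mathcal{B}$, the event $B_k$ and the number $n_k$ are functions of $J_k$. The values of $J_k$ outside $B_k$ correspond to disjoint intervals inside the cell $c_0$, so their numbers $n_k$ sum to at most $N$. From $\log x\le x-1$, we get
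\begin{equation*}
\E\Bigl[\one_{B_k^c}\log\frac{n_k}{Np_k}\Bigr]\le1-\mathrm{Pr}(B_k^c)=\mathrm{Pr}(B_k).
\end{equation*}
Given $\mathcal{B}$, at most two values of $J_k$ occur on $B_k$. Thus $-\E[\one_{B_k}\log p_k]\le H(\one_{B_k})+\mathrm{Pr}(B_k)\log2$, and so
\begin{equation*}
\E\Bigl[\one_{B_k^c}\log\frac{n_k}{N}\Bigr]\le-H(J_k|\mathcal{B})+H(\one_{B_k})+2\,\mathrm{Pr}(B_k).
\end{equation*}
Substituting into (\ref{eq9}) gives
\begin{multline*}
H(J_L|\cF_L)-\E\log N\le H(J_k|\cF_L)-H(J_k|\mathcal{B})\\
+2H(\one_{B_k})+2\,\mathrm{Pr}(B_k)+\E\bigl[\one_{B_k}(\ell(J_L)-\log N)\bigr].
\end{multline*}
As $L\to\infty$, Lemma \ref{lem3} gives $H(J_k|\cF_L)\to H(J_k|\xi_{<0})=H(J_k|\xi_{<0},\theta)$. So the difference in the first line tends to $I(J_k;q_0|\xi_{<0},\theta)\le H(q_0|\xi_{<0},\theta)$. The second line is bounded above, uniformly in $L$, by a quantity that tends to $0$ as $k\to\infty$.
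\hfill $\Box$\\

\textit{Proof of Theorem \ref{thm1}.}
Put $t_k\equiv I(J_k;\eta_{<0}|\xi_{<0})$. The $\sigma$-algebras $\sigma(\xi_{<0},J_k)$ increase with $k$. By Lemma \ref{lem1}, their limit is $\sigma(\xi_{\le0})$ up to null sets. Hence $t_k$ increases to $t(\bX|\bY)$. By Lemma \ref{lem3},
\begin{equation*}
I(J_k;\cG_L|\cF_L)=H(J_k|\cF_L)-H(J_k|\cF_L,\cG_L)\to t_k\qquad(L\to\infty).
\end{equation*}
Together with (\ref{eq3}), this gives
\begin{equation}
\liminf_{L\to\infty}T_L\ge\liminf_{L\to\infty}T_L'\ge t(\bX|\bY).
\label{eq10}
\end{equation}
It remains to prove
\begin{equation}
\limsup_{L\to\infty}T_L\le t(\bX|\bY).
\label{eq11}
\end{equation}

In case (a), the chain rule gives
\begin{align*}
T_L&\le I(J_k;\cG_L|\cF_L)+H(J_L|\cF_L,J_k)\\
&\le H(J_k|\cF_L)-H(J_k|\xi_{<0},\eta_{<0})+H(J_L|\cF_L,J_k).
\end{align*}
Let $L\to\infty$ and then $k\to\infty$. The first claim of Lemma \ref{lem3} and Lemma \ref{lem4} yield (\ref{eq11}).

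In case (b), take $\epsilon$ so small that $\delta_\epsilon\le1$. Let $\mathcal{H}_L\equiv\cF_L\vee\sigma(q_{<0},\eta_{<0})$, which contains $\cG_L$. Then
\begin{equation*}
H(J_L|\cF_L,\cG_L)\ge H(J_L|\mathcal{H}_L)=H(q_0|\mathcal{H}_L)+H(J_L|q_0,\mathcal{H}_L)-H(q_0|J_L,\mathcal{H}_L).
\end{equation*}
We estimate the three terms on the right. The first is at least $H(q_0|\xi_{<0},\eta_{<0},\theta)$. The second equals $H(K|q_0,\mathcal{H}_L)$, because $J_L-K$ is the number of $s\in W_L$ with $c_s<c_0$. By Lemma \ref{lem7}, it is at least $\E\log N-C\delta_\epsilon^{1/12}$. The third tends to $0$ by (\ref{eq4}), because $J_L$ and $\cF_L$ determine all comparisons of $X_0$ with $X_{-L}^{-1}$. Subtracting these estimates from that of Lemma \ref{lem8}, we obtain
\begin{equation*}
\limsup_{L\to\infty}T_L\le I(q_0;\eta_{<0}|\xi_{<0},\theta)+C\delta_\epsilon^{1/12}\le t(\bX|\bY)+C\delta_\epsilon^{1/12}.
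\end{equation*}
The last step holds because $q_0$ is a function of $(\xi_0,\theta)$, and $\theta$ is independent of the increments. Letting $\epsilon\to0$ and using Lemma \ref{lem5} proves (\ref{eq11}), and hence (\ref{eq5}).
\hfill $\Box$\\

The proof gives two further facts. The lower bound (\ref{eq10}) uses neither (a) nor (b), and it holds even if $t(\bX|\bY)=\infty$. The upper bound (\ref{eq11}) does not use the recurrence of $\bY$.

Let us check that Theorem \ref{thm1} contains the equality of \cite{Haruna2013a}. A stationary process on $\{1,\dots,n\}\times\{1,\dots,m\}$ has recurrent components and satisfies (\ref{eq1}) and (a). The block entropies of its values and of its increments differ by a bounded amount, so the entropy rates agree, both for $\bX$ and for $(\bX,\bY)$. Moreover,
\begin{align*}
H(X_0|X_{<0},Y_{<0})&\le H(\xi_0|\xi_{<0},\eta_{<0}),\\
H(Y_0|X_{\le0},Y_{<0})&\le H(\eta_0|\xi_{\le0},\eta_{<0}).
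\end{align*}
The two sides add up to the same joint entropy rate, so both inequalities are equalities. Thus our $t(\bX|\bY)$ is the one in \cite{Haruna2013a}. In case (a), Lemmas \ref{lem1}, \ref{lem3} and \ref{lem4} also give $H(R_{L+1}|R_1^L)\to H(\xi_0|\xi_{<0})$. So this limit is the permutation entropy rate, and the two definitions of $t^*(\bX|\bY)$ agree as well.

The theorem also covers the partial transfer entropy on rank vectors \cite{Kugiumtzis2013}. Suppose that its assumptions hold for $\bY=(\bY',\bY'')$. They then hold for $\bY''$ alone, and subtracting the two equalities gives, in the obvious notation,
\begin{equation*}
\lim_{L\to\infty}I\bigl(R_{L+1};(S')_1^L\,\big|\,R_1^L,(S'')_1^L\bigr)=I(\xi_0;\eta'_{<0}\,|\,\xi_{<0},\eta''_{<0}).
\end{equation*}

\section{\label{sec4}On the relationship with Granger causality and the role of drift}
Condition (b) involves the whole path of $\bY$. We begin with two sufficient conditions that are easy to check.

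\begin{proposition}
Condition (b) holds in each of the following cases:
\begin{itemize}
\item[(i)] $h(\xi_0,\eta_0|\xi_{<0},\eta_{<0})>-\infty$;
\item[(ii)] $X_i=X_i'+e_i$, where the $e_i$ are independent and identically distributed (i.i.d.), have finite differential entropy, and are independent of $(\bX',\bY)$.
\end{itemize}
\label{pro1}
\end{proposition}

\textit{Proof. }
In case (i), the chain rule and stationarity give
\begin{equation*}
n\,h(\xi_0,\eta_0|\xi_{<0},\eta_{<0})\le n\,h(\eta_0)+\sum_{m=0}^{n-1}h(\xi_0|\xi_{<0},\eta_{\le m}).
\end{equation*}
Here $h(\eta_0)<\infty$ by (\ref{eq1}), and the summands decrease to $h(\xi_0|\xi_{<0},\eta)$. Dividing by $n$ and letting $n\to\infty$ proves (b). In case (ii), we have $h(\xi_0|\xi_{<0},\eta)\ge h(\xi_0|\bX',e_{<0},\eta)=h(e_0)$.
\hfill $\Box$\\

Case (i) includes Markov increments whose transition density has finite mean entropy. Case (ii) includes deterministic dynamics observed with arbitrarily weak Gaussian noise.

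For Gaussian processes, the transfer entropy is half of Geweke's measure of Granger causality \cite{Geweke1982,Barnett2009}. Theorem \ref{thm1} carries this identity over to the ranks of the undifferenced series.

\begin{proposition}
Let $\{(\xi_i,\eta_i)\}$ be a centered stationary Gaussian process with a spectral density matrix $F$ such that $\int_{-\pi}^{\pi}\log\det F(\omega)\,d\omega>-\infty$. Then
\begin{equation*}
t^*(\bX|\bY)=\frac12\log\frac{\mathrm{Var}(\xi_0|\xi_{<0})}{\mathrm{Var}(\xi_0|\xi_{<0},\eta_{<0})}.
\end{equation*}
\label{pro2}
\end{proposition}

\textit{Proof. }
A Gaussian process with a spectral density is ergodic, so both components are recurrent. The integrability of $\log\det F$ implies that the covariance matrix of the one-step prediction error is nonsingular \cite{Wiener1957}. Hence Proposition \ref{pro1} (i) and Theorem \ref{thm1} apply. The right-hand side equals $h(\xi_0|\xi_{<0})-h(\xi_0|\xi_{<0},\eta_{<0})=t(\bX|\bY)$.
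\hfill $\Box$\\

This covers driftless Gaussian vector autoregressions with stationary increments and a nonsingular innovation covariance, whether or not they are cointegrated. Indeed, $\det F$ is then a nonzero rational function of $e^{\mathrm{i}\omega}$.

Next we show that recurrence of the response is necessary, and not only sufficient, in a natural family of examples.

\begin{proposition}
Let the pairs $(\xi_i,\eta_i)$ be i.i.d., so that $t(\bX|\bY)=0$. Suppose that $\xi_0$ has an everywhere positive density, that $h(\xi_0|\eta_0)>-\infty$, and that $b(x)\equiv\mathrm{Pr}(\eta_0\ge0|\xi_0=x)$ is strictly monotone. If $\bX$ is recurrent, then $T_L\to0$. Otherwise, $\liminf_{L\to\infty}T_L>0$.
\label{pro3}
\end{proposition}

\textit{Proof. }
Condition (b) holds, so the first assertion is (\ref{eq11}). Suppose that $\bX$ is not recurrent. Let $A_1\equiv\{X_{-2}\le X_0\}$ and $A_2\equiv\{Y_{-2}\le Y_{-1}\}$. For $L\ge2$,
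\begin{equation*}
T_L\ge I(\one_{A_1};\one_{A_2}|\cF_L)\to I(\one_{A_1};\one_{A_2}|\cF_\infty).
\end{equation*}
Given $\xi_{<0}$, the two events are independent. Their probabilities are $a(\xi_{-1})$ and $b(\xi_{-1})$, where $a(x)\equiv\mathrm{Pr}(\xi_0\ge-x)$ is strictly increasing. Hence
\begin{equation}
\mathrm{Cov}(\one_{A_1},\one_{A_2}|\cF_\infty)=\mathrm{Cov}\bigl(a(\xi_{-1}),b(\xi_{-1})\,\big|\,\cF_\infty\bigr).
\label{eq12}
\end{equation}
A random walk that is not recurrent tends to infinity in absolute value almost surely \cite{Chung1951}. So the set $\{X_s-X_{-2}:s\le-2\}$ has no accumulation point. Given $\xi_{<-1}$, the $\sigma$-algebra $\cF_\infty$ reveals only which interval of the complement of this set contains $\xi_{-1}$. Therefore the conditional law of $\xi_{-1}$ given $\cF_\infty$ has no atoms. Since $a$ and $b$ are strictly monotone, (\ref{eq12}) is nonzero almost surely. Thus $I(\one_{A_1};\one_{A_2}|\cF_\infty)>0$.
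\hfill $\Box$\\

In particular, consider two Gaussian random walks whose simultaneous steps have a correlation $r$ with $0<|r|<1$. Neither walk drives the other. The symbolic transfer entropy rate reports this correctly if and only if $\E\xi_0=0$.

A drift of the driver can have the opposite effect. Let the $\eta_i$ be i.i.d.\ and uniform on $\{1,3\}$, and let $\xi_i\equiv\eta_{i-1}-2$. Then $\bX$ is the simple random walk and $t(\bX|\bY)=\log2$. But $\bY$ is strictly increasing, so $T_L=0$ for all $L$.

Finally, the future of $\bY$ cannot be omitted from condition (b). Let the $X_i$ be i.i.d.\ and uniform on $[0,1)$, and let $Y_i\equiv2X_i\bmod1$. By the law of large numbers, $\xi_{<0}$ determines $X_{<0}$. Hence $t(\bX|\bY)=0$ and $h(\xi_0|\xi_{<0},\eta_{<0})=0$. The variable $J_L$ is uniform on $\{0,\dots,L\}$ and independent of $\cF_L$. Let $\Theta$ be the set of $j$ such that the $j$-th and $(j+1)$-th times of $W_L$ in the order of $\bX$ are also consecutive in the order of $\bY$.

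The digits $\lfloor2X_i\rfloor$ are fair coins independent of $\bY$. Two times that are consecutive for $\bY$ and have equal digits are consecutive for $\bX$, so $\E|\Theta|\ge(L-1)/2$. If $J_L\in\Theta$, then either the two neighbors of $X_0$ enclose $1/2$, or both neighbors of time $0$ in the order of $\bY$ have the same digit as $X_0$. So $\mathrm{Pr}(J_L\in\Theta)\le1/4+o(1)$. Since $\Theta$ is determined by $\cF_L$ and $\cG_L$, Pinsker's inequality gives $\liminf_{L\to\infty}T_L\ge2(1/4)^2=1/8$.

\section{\label{sec5}Concluding Remarks}
We have extended the equality between the transfer entropy rate and the symbolic transfer entropy rate from stationary finite-alphabet Markov and hidden Markov processes to recurrent processes with stationary increments. This supports the use of rank-based measures on undifferenced series with stochastic trends. It also shows a limitation of that practice: a linear trend can create a flow that does not exist, or hide one that does.

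Several questions remain. Our results concern the exact distributions of orderings, and they do not address estimation from a finite sample. We have not obtained a rate of convergence in $L$. For increments that have both atoms and a density, we have proved only the lower bound (\ref{eq10}).

Lemma \ref{lem7} does not use recurrence, and it is uniform in the window length. It may therefore be useful for other permutation analogues in which two divergent entropies have to cancel, such as the multi-step transfer entropy.

\end{document}
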